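\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Gamp}{\Gamma_p}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\gs}{\mathfrak g}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}

\title[Supercongruences at Every Prime Power]
{Whipple's Transformation and Supercongruences at Every Prime Power}
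\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Long, and Tu attached newforms to seven very-well-poised ${}_7F_6(1)$
series. For two of these series, Bao recently proved that the sum of the
first $p$ terms is congruent modulo $p^3$ to the $p$th Fourier coefficient.
We treat all seven series and all truncation lengths $p^r$. Suitably
normalized, the truncations satisfy the Hecke recurrence modulo an explicit
power of $p$, at ordinary and non-ordinary primes alike. For Bao's two series
the modulus is $p^{4r-1}$ for all $p\geq7$, and this exponent is best
possible for every $r$. We also prove a version with two free rational
parameters, and three congruences for the companion ${}_6F_5(1)$ series.
The main tool is an exact form of Whipple's transformation for Frobenius
matrices.
\end{abstract}
\maketitle

\section{Introduction}

Dwork's theory \cite{Dw69} compares a hypergeometric series truncated after
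$p^r$ terms with the unit root of a Frobenius operator, in general modulo
$p^r$. At special arguments the modulus can be much larger. Well-known
examples are the ${}_4F_3(1)$ series of the fourteen rigid hypergeometric
Calabi--Yau threefolds, whose first $p$ terms add up, modulo $p^3$, to a
Fourier coefficient of a form of weight four. Kilbourn \cite{Kil} proved one
case and Long--Tu--Yui--Zudilin \cite{LTYZ} proved all of them; Chen
\cite{Chen} has a new proof in four cases. Roberts and Rodriguez Villegas
\cite{RRV} attribute such moduli to gaps in the Hodge numbers, and conjecture
extensions to $p^r$ terms when all lower parameters equal $1$.

Li, Long, and Tu \cite{LLT} singled out seven very-well-poised ${}_7F_6(1)$
series with data defined over $\Q$. They determined the associated Galois
representations and listed supercongruences suggested by computation. The
congruence for the first series goes back to Long \cite{Long}. Bao
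\cite{Bao} proved those for the next two, with forms of levels $12$ and $24$,
by deforming them to terminating series and transforming these into sums
covered by \cite{LTYZ}. His sequel \cite{Bao2} treats two related series
attached to a CM form. Mao and Pan \cite{MP} have given analogues of Whipple's
formula for truncated series modulo small powers of $p$. The results just
cited concern the first $p$ terms.

We show that Bao's congruences are the case $r=1$ of a three-term congruence
for the truncations after $p^r$ terms, of the shape introduced by Atkin and
Swinnerton-Dyer \cite{ASD}. We find its optimal modulus, and we prove such a
congruence for each of the seven series.

We first construct a $2\times2$ Frobenius matrix that governs all the
truncations. This is done by Dwork's method, with his gamma symbol, his trace
formula, and the analytic dependence on parameters that he called the
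Boyarsky principle \cite{Dw82,Dw83}, all carried out in the summation
variable. The estimates for the matrix use the reflection
$k\mapsto\frac{p-1}2-k$, which also appears in \cite{Bao}, and a cancellation
modulo $p$ that plays the role of the residue sums in \cite{LTYZ}. We then
show that terminating series determine the matrix completely. Whipple's
transformation thus becomes an exact identity between Frobenius matrices, and
the modularity theorems of \cite{LLT} give the eigenvalues.

\section{Main Results and Reduction to Two Eigenvalues}\label{sec:main}

Write $(a)_k=a(a+1)\cdots(a+k-1)$. For rational
$\sigma,\rho\in(0,\frac12]$ put
\[
A_k:=\frac{(\frac12)_k^2(\sigma)_k(1-\sigma)_k(\rho)_k(1-\rho)_k}
{k!^2\,(\frac32-\sigma)_k(\frac12+\sigma)_k(\frac32-\rho)_k(\frac12+\rho)_k}
\]
and
\[
H(n):=\sum_{k=0}^{n-1}(4k+1)A_k
={}_7F_6\!\left[\begin{matrix}
\frac12,\frac54,\frac12,\sigma,1-\sigma,\rho,1-\rho\\[1mm]
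\frac14,1,\frac32-\sigma,\frac12+\sigma,\frac32-\rho,\frac12+\rho
\end{matrix};1\right]_{n-1}.
\]
We set $H(p^{-1}):=0$. A congruence modulo $p^a$ means that the difference
lies in $p^a\Zp$. The seven pairs of \cite{LLT} are listed below, each with a
newform $g$ of weight $\kappa$, named by its label in \cite{LMFDB}, and two
exponents.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|r|c}
(\sigma,\rho)&g&\kappa&e&\mu(r)\\ \hline
(\frac12,\frac12)&f_{8.4.a.a}&4&-1&5r-2\\
(\frac12,\frac13)&f_{12.4.a.a}&4&0&4r-1\\
(\frac12,\frac16)&f_{24.4.a.a}&4&0&4r-1\\
(\frac13,\frac13)&f_{18.4.a.a}&4&1&3r\\
(\frac16,\frac16)&f_{72.2.a.a}&2&0&2r-1\\
(\frac15,\frac25)&f_{50.4.a.d}&4&1&3r\\
(\frac1{10},\frac3{10})&f_{200.2.a.b}&2&0&2r-1
\end{array}
\]

\begin{theorem}\label{thm:main}
Let $(\sigma,\rho)$ be one of the seven pairs and let $p\geq7$ be prime,
with $p\geq11$ for the pair $(\frac15,\frac25)$. Put $X_r:=p^{er}H(p^r)$.
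Then, for every $r\geq1$,
\[
X_r-a_p(g)X_{r-1}+p^{\kappa-1}X_{r-2}\equiv0\pmod{p^{\mu(r)}}.
\]
\end{theorem}

The excluded case is false: for $(\frac15,\frac25)$ one has $a_7(g)=26$ and
$\ord_7(7H(7)-26)=2$. For $\sigma=\frac12$ and $\rho\in\{\frac13,\frac16\}$
the theorem reads
\begin{equation}\label{eq:bao-tower}
H(p^r)-a_p(g)H(p^{r-1})+p^3H(p^{r-2})\equiv0\pmod{p^{4r-1}},
\end{equation}
and $r=1$ is the main theorem of \cite{Bao} for $p\geq7$. The first row with
$r=1$ is Long's congruence \cite{Long}.

\begin{proposition}\label{prop:sharp}
For $(\rho,p)=(\frac13,11)$ and $(\rho,p)=(\frac16,7)$, the left side of
\eqref{eq:bao-tower} has valuation exactly $4r-1$ for every $r\geq1$.
\end{proposition}

At ordinary primes we obtain supercongruences of Dwork type.

\begin{corollary}\label{cor:dwork}
In Theorem~\ref{thm:main}, suppose that $p\nmid a_p(g)$, and let $\lambda$ be
the unit root of $X^2-a_p(g)X+p^{\kappa-1}$. Then
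$X_r\equiv\lambda X_{r-1}\pmod{p^{(\kappa-1)r}}$ for all $r\geq1$.
\end{corollary}

Without the factor $4k+1$ the series is a well-poised ${}_6F_5(1)$, and a
second newform appears. The middle congruence below is another conjecture of
\cite{LLT}.

\begin{theorem}\label{thm:companion}
Put $H^\circ(p):=\sum_{k=0}^{p-1}A_k$. Then
\begin{alignat*}{3}
H^\circ(p)&\equiv a_p(f_{8.4.a.a})&&\pmod{p^3}
&\qquad&\text{for }(\tfrac12,\tfrac16),\ p\geq7,\\
pH^\circ(p)&\equiv a_p(f_{10.4.a.a})&&\pmod{p^3}
&&\text{for }(\tfrac15,\tfrac25),\ p\geq11,\\
H^\circ(p)&\equiv a_p(f_{40.2.a.a})&&\pmod{p}
&&\text{for }(\tfrac1{10},\tfrac3{10}),\ p\geq7.
\end{alignat*}
\end{theorem}

Theorem~\ref{thm:main} comes from a statement about all pairs with
$\sigma+\rho\neq\frac12$. Put
\[
u:=\tfrac12-\sigma,\qquad v:=\tfrac12-\rho,\qquad \delta:=u+v-\tfrac12.
\]
Let $j\in\{0,1,2\}$ count the nonzero entries of $(u,v)$, and put $m:=6-2j$.
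Let $h:=4$ if $\delta<0$ and $h:=3$ if $\delta>0$. Call a prime $p\geq7$
\emph{admissible} if the nonzero numbers among $u,v,1-u,1-v,\delta$ are
$p$-adic units and multiplication by $p$ permutes the multiset
$\{\pm u,\pm v\}$ modulo $\Z$. This includes every large prime that is
$\pm1$ modulo each of the denominators of $u$ and $v$. For $w\in\{u,v\}$ let
$n_w$ be the integer nearest to $pw$. Put $\eps_w:=(pw-n_w)/w$ if $w\neq0$,
and $\eps_w:=p$ if $w=0$. We shall use the two hypergeometric data
\begin{align*}
\theta_6(u,v)&:=(\tfrac12,\tfrac12,\tfrac12+u,\tfrac12-u,\tfrac12+v,\tfrac12-v;\
1,1,1+u,1-u,1+v,1-v),\\
\theta_4(u,v)&:=(\tfrac12,\tfrac12,\tfrac12+v,\tfrac12-v;\ 1,1,1+u,1-u),
\end{align*}
and their finite hypergeometric sums $\cH_q$ at the argument $1$, which are
recalled in Section~\ref{sec:trace}.

\begin{theorem}\label{thm:general}
Let $p$ be admissible. There are $\lambda_1,\lambda_2\in\overline{\Q}_p$ such
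that, for every $r\geq1$,
\begin{equation}\label{eq:general}
H(p^r)-(\lambda_1+\lambda_2)H(p^{r-1})+\lambda_1\lambda_2H(p^{r-2})
\equiv0\pmod{p^{h-j+m(r-1)}}.
\end{equation}
If $pu\equiv\pm u$ and $pv\equiv\pm v$ modulo $\Z$, these numbers are given by
\begin{equation}\label{eq:power-sums}
\lambda_1^r+\lambda_2^r
=\eps_v^r\Bigl(\cH_{p^r}(\theta_4)-(-1)^{r(n_u+n_v)}\eps_u^r\Bigr)
\qquad(r\geq1).
\end{equation}
\end{theorem}

All primes allowed in Theorem~\ref{thm:main} are admissible, and
$\mu(r)=er+h-j+m(r-1)$ in every row. After Theorem~\ref{thm:general}, what is
left to prove for the seven pairs is therefore the exact statement
\begin{equation}\label{eq:target}
(X-p^e\lambda_1)(X-p^e\lambda_2)=X^2-a_p(g)X+p^{\kappa-1}.
\end{equation}

\section{The Frobenius Operator}\label{sec:frobenius}

Fix $p\geq7$ and put $N:=(p-1)/2$. Note that $\ord_p(i!)\leq i/6$. Let $\cT$
and $\cT^+$ be the Banach algebras of power series in $x$ over $\Qp$ that
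converge on $|x|\leq p^{1/4}$ and on $|x|\leq p^{1/2}$, respectively.
Congruences between series are taken coefficientwise.

Morita's gamma function has the following properties
\cite[Chapter~7]{Rob}. The quotient $\Gamp(z+1)/\Gamp(z)$ is $-z$ if $z$ is a
unit and $-1$ otherwise. One has $\Gamp(z)\Gamp(1-z)=(-1)^a$, where
$a\equiv z\pmod p$ and $1\leq a\leq p$. For $d\in\Zp$ the function
$\Gamp(d+px)$ is a power series converging for $|x|<p^{1-1/p-1/(p-1)}$, so it
and its reciprocal lie in $\cT^+$. We also need the following fact.
\begin{equation}\label{eq:ratio}
\parbox{0.85\linewidth}{For $a,b\in\Zp$ the Taylor series of
$\Gamp(a+\xi)/\Gamp(b+\xi)$ is a unit of $\Zp[[\xi]]$. Its class modulo
$(p,\xi^{p-1})$ depends only on $a$ and $b$ modulo $p$.}
\end{equation}
For integers $a,b$ this follows from the functional equation and
$\prod_{i=1}^{p-1}(\xi+i)\equiv\xi^{p-1}-1\pmod p$. The general case follows
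because the Taylor coefficients are continuous in $a$ and $b$.

When $d=z-pz'$ is an integer, put
\[
\gamma(z,z'):=p^{\lceil d/p\rceil}\,(z')_{\lceil d/p\rceil}\,\Gamp(z),
\]
where $(z')_{-i}=1/(z'-i)_i$. Up to normalization this is Dwork's symbol
\cite{Dw82}. For fixed $d$ it is meromorphic in $z'$, and the properties
above give
\begin{equation}\label{eq:gamma}
\begin{gathered}
\gamma(z+1,z')=-z\,\gamma(z,z'),\qquad
\gamma(z,z')=pz'\,\gamma(z,z'+1),\\
\gamma(z,z')\,\gamma(1-z,1-z')=(-1)^{d+1}.
\end{gathered}
\end{equation}
For positive integers $z,z'$ one has
\begin{equation}\label{eq:gamma-int}
\gamma(z,z')=(-1)^zp^{1-z'}\,\Gamma(z)/\Gamma(z').
\end{equation}

Let $s\in\{2,3\}$. A \emph{datum} is a tuple
$\theta=(\alpha_1,\dots,\alpha_{2s};\beta_1,\dots,\beta_{2s})$ of $p$-adic
integers with $\beta_1=1$ and $\sum(\beta_i-\alpha_i)=s$. We attach to it
\[
P(x):=\prod(x+\alpha_i),\qquad Q(x):=\prod(x+\beta_i-1),\qquad
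E(x):=\frac{Q(x+1)}{x+1},
\]
the terms $A_k:=\prod(\alpha_i)_k/(\beta_i)_k$, and the difference operator
\[
\nabla\colon x\cT\to E^{-1}\cT,\qquad
\nabla G(x):=G(x+1)\frac{P(x)}{Q(x+1)}-G(x).
\]
Thus $(\nabla G)(k)A_k=G(k+1)A_{k+1}-G(k)A_k$. For $\theta_6(u,v)$ the terms
are those of Section~\ref{sec:main}.

A \emph{step} $\theta\to\theta'$ is a pair of data of the same length such
that each $\alpha_i-p\alpha_i'$ is an integer $>-p$ and each
$\beta_i-p\beta_i'$ is an integer $\leq0$. A dash will always mark an object
attached to $\theta'$. For $k\in\Z$ define
\[
w_k(x):=\prod_i
\frac{\gamma(px+k+\alpha_i,\,x+\alpha_i')}{\gamma(px+k+\beta_i,\,x+\beta_i')},
\qquad
\psi\varphi(x):=\sum_{k=0}^{p-1}w_k(x)\varphi(px+k),
\]
and put $\omega:=w_0(0)$. By \eqref{eq:gamma},
\begin{equation}\label{eq:w}
w_{k+1}(x)=w_k(x)\frac{P(px+k)}{Q(px+k+1)},\qquad
w_{k+p}(x)=w_k(x+1)\frac{P'(x)}{Q'(x+1)}.
\end{equation}

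\begin{lemma}\label{lem:psi}
The functions $w_0$ and $\widetilde w_k:=E'(x)w_k(x)/E(px+k)$, $0\leq k<p$,
lie in $\cT^+$. Hence $\psi$ maps $E^{-1}\cT$ continuously to
$E'^{-1}\cT^+$. Moreover,
\begin{equation}\label{eq:commute}
\psi\nabla G=\nabla'\bigl(w_0(x)G(px)\bigr).
\end{equation}
Suppose that no $\beta_i$ or $\beta_i'$ is an integer $\leq0$. Then
$w_k(n)A_n'=\omega A_{pn+k}$ for $k,n\geq0$, and a relation
$\psi\varphi=\varphi'+\nabla'G$ with $G\in x\cT$ implies
\begin{equation}\label{eq:sum}
\omega\sum_{k<pn}\varphi(k)A_k=\sum_{k<n}\varphi'(k)A_k'+G(n)A_n'.
\end{equation}
\end{lemma}

\begin{proof}
The function $\gamma(z,z')$ has no pole if $d>-p$, and no zero if $d\leq0$.
This settles $w_0$, and the factors of $\widetilde w_k$ that belong to the
$\alpha_i$ and to $\beta_1$. Each remaining factor has the form
\begin{equation}\label{eq:lower}
\frac{z'}{z\,\gamma(z,z')}=-\frac1{p\,\gamma(z+1,z'+1)},
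\end{equation}
and $(z+1)-p(z'+1)\leq k+1-p\leq0$. By the first identity in \eqref{eq:w},
$\psi\nabla G$ telescopes to $w_p(x)G(px+p)-w_0(x)G(px)$, and the second
identity gives \eqref{eq:commute}. The two identities also evaluate
$w_{pn+k}(0)$ as $\omega A_{pn+k}$ and as $w_k(n)A_n'$. Summation gives
\eqref{eq:sum}.
\end{proof}

Let $\cV$ be the space of polynomials of degree at most $2s-2$, and let
$\Delta$ be the resultant of $P$ and $E$.

\begin{lemma}\label{lem:reduction}
If $\Delta\neq0$, each $\varphi\in E^{-1}\Qp[x]$ is uniquely of the form
$\mathsf R\varphi+\nabla\mathsf G\varphi$ with $\mathsf R\varphi\in\cV$ and
$\mathsf G\varphi\in x\Qp[x]$. The map $\mathsf R$ extends continuously to
$E^{-1}\cT$, and $\mathsf G$ extends to a compact map $E^{-1}\cT^+\to x\cT$.
\end{lemma}

\begin{proof}
For a polynomial $t$ we have $\nabla(xt)=t(x+1)P/E-xt$. Since $P$ and $E$ are
coprime, such a term with $\deg t<\deg E$ removes the poles of $\varphi$, and
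$\nabla(xt)$ is a polynomial only if $Q\mid xt$. Next,
\[
\nabla(x^iQ)=(x+1)^iP-x^iQ=(i+s)x^{i+2s-1}+\text{lower terms}.
\]
This proves existence and uniqueness. For $\varphi=x^i/E$ it also shows that
$\deg\mathsf G\varphi\leq i+6$, and that the coefficients of
$\mathsf R\varphi$ and $\mathsf G\varphi$ lie in
$\bigl(\Delta\,(i+6)!\bigr)^{-1}\Z[\alpha,\beta]$. They are therefore
$O(p^{i/6})$. The extensions exist because $\frac16<\frac14$ and
$\frac16+\frac14<\frac12$.
\end{proof}

By continuity, $\mathsf R\nabla=0$ on $x\cT$, and $\mathsf G\nabla$ is the
identity on $x\cT^+$.

One eigenvalue of Frobenius comes from a residue. The equation
$\widehat A(x+1)Q(x+1)=\widehat A(x)P(x)$ has a unique formal solution
$\widehat A=x^{-s}(1+c_1x^{-1}+\cdots)$, and each $c_i$ is a polynomial in
the entries of $\theta$. If the entries are positive integers, $\widehat A$
is the expansion of the rational function
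$\prod\Gamma(x+\alpha_i)/\Gamma(x+\beta_i)$, so $c_i\in\Z$. Such data are
dense, so $c_i\in\Zp$ always. For $\varphi\in E^{-1}\cT$ we may therefore
define $\res\varphi$ as the coefficient of $x^{-1}$ in the product of
$E\varphi\in\cT$ and $\widehat A/E\in\Zp[[x^{-1}]]$.

\begin{lemma}\label{lem:residue}
One has $\res\circ\nabla=0$ and $\res'\circ\,\psi=(-1)^sp^{s-1}\res$.
\end{lemma}

\begin{proof}
Keep $E\varphi$, $G$ and the integers $\alpha_i-p\alpha_i'$,
$\beta_i-p\beta_i'$ fixed, and let $\theta'$ vary. All quantities are
continuous in $\theta'$, so we may assume that the entries of both data are
positive integers. Then $\res\varphi$ is the sum of the residues of
$\varphi\widehat A$ on $|x|\leq1$, and all poles are at integers. By
\eqref{eq:gamma-int},
\[
\psi\varphi(x)\,\widehat A'(x)=(-p)^s\sum_{k=0}^{p-1}(\varphi\widehat A)(px+k).
\]
The residues of the $k$th summand on $|x|\leq1$ are $1/p$ times those of
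$\varphi\widehat A$ on $k+p\Zp$. This gives the second formula. The first
holds because a translation by $1$ does not change the sum of the residues.
\end{proof}

\section{The Trace Formula}\label{sec:trace}

Let $q=p^r$, and let $\theta$ be a datum with rational entries such that
multiplication by $q$ permutes the $\alpha_i$, and also the $\beta_i$, modulo
$\Z$. Write $\{z\}$ for the fractional part. For $x\in\frac1{q-1}\Z/\Z$ put
\[
T(x):=q^{-\#\{i:\,x+\beta_i\in\Z\}}\prod_{l=0}^{r-1}
(-p)^{\sum_i(\{p^l(x+\alpha_i)\}-\{p^l(x+\beta_i)\})}
\prod_i\frac{\Gamp(\{p^l(x+\alpha_i)\})}{\Gamp(\{p^l(x+\beta_i)\})}.
\]
The finite hypergeometric sum of Beukers--Cohen--Mellit \cite{BCM} at the
argument $1$, in its $p$-adic form \cite{Beu,CKR}, is
\[
\cH_q(\theta):=\frac1{1-q}\sum_x\frac{T(x)}{T(0)}.
\]

We shall also need Beukers' expression by Gauss sums \cite{Beu}. Group the
$\alpha_i$ modulo $\Z$ into orbits under multiplication by $q$. Let
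$\mathbb A$ be the product of one field $\F_{q^l}$ for each orbit of length
$l$. Let $\chi_\alpha$ be the character of $\mathbb A^\times$ whose component
at the orbit of $\alpha_i$ is the Teichm\"uller character to the power
$(1-q^l)\alpha_i$. Define $\mathbb B$ and $\chi_\beta$ in the same way. With
$\gs$ denoting Gauss sums and $\Nm$ the norm to $\F_q$, the Gross--Koblitz
formula \cite{GK} gives
\begin{equation}\label{eq:gauss}
\cH_q(\theta)=\frac1{1-q}\sum_{\chi\in\widehat{\F_q^\times}}
\frac{\gs(\chi_\alpha\cdot\chi\circ\Nm)\,
\overline{\gs(\chi_\beta\cdot\chi\circ\Nm)}}
{\gs(\chi_\alpha)\,\overline{\gs(\chi_\beta)}}.
\end{equation}

\begin{proposition}\label{prop:trace}
Consider a chain of $r$ steps from $\theta$ back to $\theta$, in which the
entries may be reordered between steps. Suppose that all its data are
rational with $0<\alpha_i<1$ and $0<\beta_i<2$, and that $\Delta\neq0$ for
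$\theta$. Let $\Psi$ be the composite of the operators $\psi$, and $\Omega$
the product of the constants $\omega$. Then $\Omega\neq0$ and
\[
\tr(\mathsf R\Psi\mid\cV)=\Omega\,\cH_q(\theta).
\]
\end{proposition}

\begin{proof}
Write $\Psi\varphi(x)=\sum_{k<q}W_k(x)\varphi(qx+k)$. If $k=\sum k_lp^l$ in
base $p$, $x_r=x$ and $x_l=px_{l+1}+k_l$, then $W_k(x)$ is the product of the
factors $w_{k_l}(x_{l+1})$ of the successive steps. Let $\widetilde W_k$ be
the same product formed with the $\widetilde w_{k_l}$.

We use traces of compact operators \cite{Serre}. On $E^{-1}\cT$ we have
$\Psi=\mathsf R\Psi+\nabla\mathsf G\Psi$. The last operator has the same
trace as $\mathsf G\Psi\nabla$ on $x\cT$, which by \eqref{eq:commute} is
$G\mapsto W_0(x)G(qx)$. For $a\in\cT^+$, the operator $t\mapsto a(x)t(qx+k)$
on $\cT$ is triangular in the powers of $x-\frac{k}{1-q}$, and has trace
$a(\frac k{1-q})/(1-q)$. Hence
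\[
(1-q)\tr(\mathsf R\Psi\mid\cV)
=\sum_{k=0}^{q-1}\widetilde W_k\Bigl(\frac k{1-q}\Bigr)-q\Omega.
\]
By \eqref{eq:w}, $\widetilde w_{p-1}(-1)=p\omega P'(-1)/P(-1)$. The term
$k=q-1$ thus equals $q\Omega$ and cancels.

Let $k\leq q-2$ and $x=k/(1-q)$. Then $x_0=x_r=x$ and all $x_l$ lie in
$(-1,0]$. The product of the $(x_{l+1}+1)/(x_l+1)$ is $1$, so we may give the
factor of $\beta_1$ the form \eqref{eq:lower} as well. In each factor, $z$ and
$z'$ are either both integers or both non-integers. For non-integers,
\eqref{eq:gamma} and $\gamma(\{z\},\{z'\})=\Gamp(\{z\})$ give
\[
\gamma(z,z')=(-1)^{\lfloor z\rfloor}p^{-\lfloor z'\rfloor}\Gamp(\{z\})
\cdot\frac{(\{z\})_{\lfloor z\rfloor}}{(\{z'\})_{\lfloor z'\rfloor}}.
\]
The last quotient cancels around the chain, as does $z'/z$. Now consider
integers. For an upper entry $z=z'=0$ and $\gamma(0,0)=1$. For a lower entry
$z,z'\in\{0,1\}$, and by \eqref{eq:gamma-int} the reciprocal of
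\eqref{eq:lower} is $p\cdot(-1)^zp^{-z'}$. So we get the same expression
without the last quotient, and with one extra factor $1/p$ in
$\widetilde W_k$ for each integral lower argument.

Modulo $\Z$, the arguments $z$ run through the numbers $p^l(x+\alpha_i)$ and
$p^l(x+\beta_i)$ with $0\leq l<r$. Since $-\lfloor z\rfloor=\{z\}-z$ and
$\sum(\beta_i-\alpha_i)=s$, we obtain $\widetilde W_k(x)=(-p)^{rs}T(x)$. For
$k=0$ this says $\Omega=(-p)^{rs}T(0)$, and the proposition follows.
\end{proof}

\section{The Well-Poised Reflection}\label{sec:reflection}

In this section $n_u,n_v\in\{0,\dots,N\}$ are fixed integers, while $u$ and
$v$ range over $\Zp$. Put $\tilde u:=pu-n_u$ and $\tilde v:=pv-n_v$. Then
\begin{equation}\label{eq:steps}
\theta_6(\tilde u,\tilde v)\to\theta_6(u,v)
\qquad\text{and}\qquad
\theta_4(\tilde u,\tilde v)\to\theta_4(u,v)
\end{equation}
are steps. Here we study the first. We write $P,Q,\nabla$ for the objects of
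its target, so that $Q=x^2(x^2-u^2)(x^2-v^2)$ and $P(x)=Q(x+\frac12)$.

Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed condition holds or
fails. For $0\leq k<p$ the definition of $w_k$ reads
\[
w_k(x)=p^{\nu_k}L_k(x)U_k(px),\qquad
U_k(\xi):=\prod_i\frac{\Gamp(\xi+k+\alpha_i)}{\Gamp(\xi+k+\beta_i)}
\in\Zp[[\xi]]^\times,
\]
where $\alpha_i,\beta_i$ are the entries of the source, $\nu_k:=\deg L_k$, and
\begin{equation}\label{eq:L}
L_k:=(x+\tfrac12)^{2[k>N]}\prod_{w=u,v}
\frac{(x+w)^{[k<n_w]}(x+\frac12-w)^{[k>N-n_w]}(x+\frac12+w)^{[k>N+n_w]}}
{(x+1-w)^{[k\geq p-n_w]}}.
\end{equation}
In particular $\nu_k\geq0$ and $\sum_k\nu_k=3p-3$. Poles occur only for
$k>N$, and in that range
\begin{equation}\label{eq:nu}
\nu_k=2+\sum_{w=u,v}\bigl([k>N+n_w]+[k<p-n_w]\bigr).
\end{equation}

Put $y:=x+\frac14$, $Y:=x+\frac34$ and
$\delta_0:=(u-\frac14)(v-\frac14)$. We factor $P=P_0P_1$ and
$Q(x+1)=Q_0(x+1)E_0$, where
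\begin{align*}
Q_0&:=x^2(x+u)(x+v),&
P_1&:=(x+\tfrac12+u)(x+\tfrac12+v)=Y^2+\delta Y+\delta_0,\\
P_0&:=Q_0(-\tfrac12-x),&
E_0&:=(x+1-u)(x+1-v)=Y^2-\delta Y+\delta_0.
\end{align*}
Let $\varphi\in\Zp[x]$ have degree at most $4$ and be even or odd in $y$.
Splitting the sum for $\psi\varphi$ into the ranges $k\leq N$ and $k>N$, write
\begin{equation}\label{eq:halves}
\psi\varphi=F+\frac{P_0}{E_0}B,\qquad F=\sum_iF_iy^i,\quad B=\sum_iB_iY^i.
\end{equation}

\begin{lemma}\label{lem:halves}
The series $F$ in $y$ and $B$ in $Y$ have the parity of $\varphi$. One has
$\ord_pF_i\geq i$ and $\ord_pB_i\geq i+2$, and
\begin{equation}\label{eq:cancel}
F_3+B_1\equiv0\pmod{p^4},\qquad F_5+B_3\equiv0\pmod{p^6}.
\end{equation}
\end{lemma}

\begin{proof}
The map $a\mapsto\frac32-a$ exchanges the upper and lower entries of both
data. The last identity in \eqref{eq:gamma} therefore gives
\[
w_{N-k}(-\tfrac12-x)=(-1)^{3-3p}w_k(x)=w_k(x).
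\]
This proves the parity of $F$. With \eqref{eq:w}, it also shows that
$x\mapsto-\frac32-x$ multiplies the sum over $k>N$ by $\pm Q(x+1)/P(x)$, the
sign being the parity of $\varphi$. The same substitution multiplies
$P_0/E_0$ by $Q(x+1)/P(x)$, which proves the parity of $B$.

Put $\xi=px$. For $k\leq N$ the polynomial $L_k$ is monic of degree $\nu_k$,
and for $k>N$ the polynomial $E_0L_k/P_0$ is monic of degree $\nu_k-2$. Thus
$F$ and $p^2B$ lie in $\Zp[[\xi]]$, which gives the valuations. Since
$py\equiv pY\equiv\xi\pmod p$, we also get
\begin{equation}\label{eq:modp}
\sum_i\frac{F_i+B_{i-2}}{p^i}\,\xi^i\equiv
\sum_{k=0}^{p-1}\xi^{\nu_k}U_k(\xi)\varphi(\xi+k)\pmod p.
\end{equation}

Let $a_i,b_i\in\{0,\dots,p-1\}$ be the residues of $-\alpha_i,-\beta_i$, so
that $\nu_l-\nu_0=\#\{i:a_i<l\}-\#\{i:b_i<l\}$. For $0\leq a<p$ the functional
equation gives
\[
\frac{\Gamp(\xi+k-a)}{\Gamp(\xi+k-p+1)}
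=(-1)^a\prod_{a<l<p,\ l\neq k}(\xi+k-l).
\]
Put $V(z):=\prod_{l=0}^{p-1}(z-l)^{\nu_l}$. Modulo $(p,\xi^{p-1})$ we have
$\prod_{l\neq k}(\xi+k-l)\equiv-1$. So \eqref{eq:ratio} yields
$\xi^{\nu_k}U_k(\xi)\equiv\pm V(\xi+k)$, with a sign independent of $k$.

Over $\F_p$, the polynomial $\sum_k(V\varphi)(\xi+k)$ is invariant under
$\xi\mapsto\xi+1$, so it is a polynomial in $\xi^p-\xi$. As
$\sum_kk^i=0$ for $0\leq i<p-1$, its degree is at most
$(3p+1)-(p-1)<3p$. It is therefore at most quadratic in $\xi^p-\xi$, and
contains neither $\xi^3$ nor $\xi^5$. Since $5<p-1$, \eqref{eq:cancel}
follows from \eqref{eq:modp}.
\end{proof}

We can now remove the poles while keeping the parity. For $t\in\cT^+$ and
$Z(x):=Q_0(x)t(x-\frac14)$, the definition of $\nabla$ gives
\begin{equation}\label{eq:poles}
\frac{P_0}{E_0}\bigl(P_1t(Y)\pm E_0t(-Y)\bigr)
=\nabla Z+Z(x)\pm Z(-\tfrac12-x).
\end{equation}
Furthermore,
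\begin{equation}\label{eq:degree}
\nabla\bigl((x-\tfrac14)^iQ\bigr)=(y+\tfrac12)^iP-(y-\tfrac12)^iQ
=(i+3)y^{i+5}+\text{lower terms},
\end{equation}
and this polynomial has the parity of $y^{i+5}$.

Assume $\delta\neq0$ and take $\varphi=y^{2a-1}$ with $a\in\{1,2\}$. Apply
\eqref{eq:poles} with the minus sign and the even series
$t(Y)=B/(2\delta Y)$. It shows that $\psi\varphi-\nabla Z$ is the odd series
$F+Z(x)-Z(-\frac12-x)$. Reducing this by \eqref{eq:degree}, we obtain
\begin{equation}\label{eq:M}
\psi\,y^{2a-1}=M_{a1}y+M_{a2}y^3+\nabla G_a,
\qquad G_a\in Z+Q\cT.
\end{equation}
The reduction of $y^i$ involves only denominators dividing $i!$, so it
converges as in Lemma~\ref{lem:reduction}. The matrix $M=(M_{ab})$ is
unchanged if $(u,n_u)$ and $(v,n_v)$ are interchanged.

\section{The Three-Term Relation}\label{sec:three-term}

Return to the rational $u,v$ of Section~\ref{sec:main}, with $p$ admissible
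and $n_w$ the integer nearest to $pw$. Then
$\{\pm\tilde u,\pm\tilde v\}=\{\pm u,\pm v\}$, so the first step in
\eqref{eq:steps} leads from $\theta_6(u,v)$ to itself. If $w\neq0$, then
$\tilde w$ is a unit and hence $n_w>0$. Thus
\begin{equation}\label{eq:w0}
x^mw_0(x)=p^jU_0(px)\Pi(x),\qquad\text{where}\quad
\Pi(x):=x^m\prod_{w=u,v;\ w\neq0}(x+w).
\end{equation}
In particular $\ord_p\omega=j$. Put $b:=h+2-j$.

\begin{lemma}\label{lem:estimates}
The series $G_1,G_2$ are divisible by $\Pi$, and
\[
M_{a2}\equiv0\pmod{p^h},\qquad G_a\equiv0\pmod{p^b},\qquad
M_{12}G_2\equiv M_{22}G_1\pmod{p^{b+4}}.
\]
If $u=0$, and $B$ is formed with $\varphi=y^{2a-1}$, then
\begin{equation}\label{eq:G-fine}
B\equiv B_3Y(Y^2-\tfrac1{16}),\qquad
G_a\equiv\tfrac12B_3\,x^4(x+v)\pmod{p^6}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:L}, $B$ is divisible by
$((x+\frac12)(x+1))^{2-j}=(Y^2-\frac1{16})^{2-j}$. So $x^{2-j}$ divides
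$t(x-\frac14)$, and $\Pi$ divides $Z$. It also divides $Q$, and hence $G_a$.

A term $F_iy^i$ or $B_{i-2}Y^{i-2}$ has valuation at least $i$ and leads to an
odd polynomial of degree at most $i$. Since $i-\ord_p(i!)\geq6$ for $i\geq7$,
only $i\leq5$ matters modulo $p^6$, and only $i\leq3$ matters modulo $p^5$.
The coefficient of $y^3$ in $Q_0$ is $\delta-\frac12$. With \eqref{eq:cancel}
we get
\begin{equation}\label{eq:rank-one}
G_a\equiv\frac{B_1}{2\delta}Q_0,\qquad
M_{a2}\equiv F_3+B_1-\frac{B_1}{2\delta}\equiv-\frac{B_1}{2\delta}\pmod{p^4}.
\end{equation}
If $\delta>0$, then $j=2$ and $h=b=3$. All three congruences now follow from
$p^3\mid B_1$ and $G_a\equiv-M_{a2}Q_0\pmod{p^4}$.

Let $\delta<0$. Then $h=4$, so it suffices to prove the first two congruences.
We have
\[
n_u+n_v=p(u+v)-\tilde u-\tilde v\leq(p+1)(u+v)<N+1.
\]
Hence $N+n_u<p-n_v$ and $N+n_v<p-n_u$, and \eqref{eq:nu} gives $\nu_k\geq4$
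for $k>N$. Thus $B\equiv0\pmod{p^4}$. By \eqref{eq:rank-one} this proves the
claim for $M_{a2}$, and the claim for $G_a$ when $j=2$.

If $j<2$, we may assume $u=0$. Since $B$ vanishes at $Y=\frac14$, we have
$B_1\equiv-B_3/16\pmod{p^7}$. This is the first half of \eqref{eq:G-fine}, and
it gives
\[
Z\equiv\frac{B_3}{2\delta}\,x^4(x+v)(x-\tfrac12)\pmod{p^6},
\qquad\delta=v-\tfrac12.
\]
Modulo $p^6$, the coefficient of $y^5$ in $F+Z(x)-Z(-\frac12-x)$ is then
$F_5+B_3(v-2)/\delta\equiv-3B_3/(2\delta)$, by \eqref{eq:cancel}. Hence
$G_a\equiv Z-B_3Q/(2\delta)\equiv\frac12B_3x^4(x+v)$. Finally $p^5\mid B_3$,
and if $u=v=0$ then $p^6\mid B_3$, because $\nu_k=6$ for $k>N$.
\end{proof}

We define $\lambda_1,\lambda_2$ to be the eigenvalues of $M/\omega$.

\begin{proof}[Proof of \eqref{eq:general}]
Let $\Sigma(n)$ be the column vector with entries
$\Sigma_a(n):=\sum_{k<n}(k+\frac14)^{2a-1}A_k$, so that $H=4\Sigma_1$. Let $G$
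be the column with entries $G_1,G_2$. By \eqref{eq:sum} and \eqref{eq:M},
\begin{equation}\label{eq:vector}
\omega\Sigma(pn)=M\Sigma(n)+G(n)A_n.
\end{equation}
By Gauss's lemma, division by $\Pi$ preserves the congruences of
Lemma~\ref{lem:estimates}. Also
$\Pi(1)A_1=Q_0(1)A_1=P(0)/((1-u)(1-v))$ lies in $\Zp$. For $n=1$ we therefore
obtain
\[
\omega H(p)=M_{11}+\tfrac1{16}M_{12}+4G_1(1)A_1\equiv\tr M\pmod{p^h},
\]
which is the case $r=1$.

Next apply \eqref{eq:vector} at $pn$ and at $n$. The Cayley--Hamilton theorem
and $\omega A_{pn}=w_0(n)A_n$ give
\begin{equation}\label{eq:exact}
H(p^2n)-(\lambda_1+\lambda_2)H(pn)+\lambda_1\lambda_2H(n)
=4\omega^{-2}\mathcal E(n)A_n,
\end{equation}
where
\[
\mathcal E(x):=w_0(x)G_1(px)+M_{12}G_2(x)-M_{22}G_1(x).
\]
By \eqref{eq:w0} the first term is divisible by $p^{b+j+m}\Pi$, and
$j+m\geq4$. So $\mathcal E(n)\in p^{b+4}\Pi(n)\Zp$, and \eqref{eq:exact} lies
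in $p^{h-j+m}\Pi(n)A_n\Zp$. Again by \eqref{eq:w0}, $\Pi(pn)A_{pn}$ is a unit
times $p^m\Pi(n)A_n$. Taking $n=p^{r-2}$ proves \eqref{eq:general} for
$r\geq2$.
\end{proof}

\section{Terminating Whipple and the Rank-Four Operator}\label{sec:whipple}

We now relate $M$ to the second step in \eqref{eq:steps}, letting $u$ and $v$
vary again. Let $v=n+\frac12$ with an integer $n\geq1$, and let
$u\in\Zp\setminus\Q$. Then the series of both data terminate at $k=n$. Write
$\Sigma(u,v)$ for the vector of complete sums
$\sum_k(k+\frac14)^{2a-1}A_k$. Let $C_k$ be the terms of $\theta_4(u,v)$, and
let $S(u,v)$ be the column with entries
\[
S_1:=\sum_{k=0}^nC_k,\qquad S_2:=\sum_{k=0}^n\frac{C_k}{k+1}.
\]

Whipple's transformation \cite[Theorem~3.4.4]{AAR} states that
\begin{multline*}
{}_7F_6\!\left[\begin{matrix}
a,1+\frac a2,b,c,d,e,-n\\
\frac a2,1+a-b,1+a-c,1+a-d,1+a-e,1+a+n\end{matrix};1\right]\\
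=\frac{(1+a)_n(1+a-d-e)_n}{(1+a-d)_n(1+a-e)_n}\,
{}_4F_3\!\left[\begin{matrix}
1+a-b-c,d,e,-n\\ 1+a-b,1+a-c,d+e-a-n\end{matrix};1\right].
\end{multline*}
In this formula take $a=d=\frac12$ and $b,c=\frac12\pm u$. The choices
$e=n+1$ and $e=n+2$ give
\[
\sum_k(4k+1)A_k=(2n+1)S_1,\qquad
\sum_k(4k+1)\Bigl(1-\frac{k(k+\frac12)}{(n+1)(n+\frac12)}\Bigr)A_k=S_1+nS_2.
\]
Equivalently,
\begin{equation}\label{eq:whipple}
\Sigma(u,v)=vK(v^2)S(u,v),\qquad
K(z):=\frac12\begin{pmatrix}1&0\\ z-\frac3{16}&\frac18-\frac z2\end{pmatrix}.
\end{equation}

The next lemma is the reason why terminating series determine a whole
Frobenius matrix. Let $\mathcal R:=\Qp\langle u,v\rangle$ be the algebra of
power series converging on the closed unit bidisc.

\begin{lemma}\label{lem:independent}
Let $\phi_1,\phi_2\in\mathcal R$. If $\phi_1S_1+\phi_2S_2=0$ at all points
$(u,n+\frac12)$ with $u\in\Zp\setminus\Q$ and $n\geq1$, then
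$\phi_1=\phi_2=0$.
\end{lemma}

\begin{proof}
Fix $n$ and clear denominators by putting
\[
c_k:=C_k\prod_{i=1}^n(i^2-u^2)
=\frac{(\frac12)_k^2}{k!^2}(-n)_k(n+1)_k\prod_{i=k+1}^n(i^2-u^2)\in\Zp[u].
\]
Let $\widehat S_1:=\sum c_k$ and $\widehat S_2:=\sum c_k/(k+1)$. The
polynomial $\widehat S_1$ has degree $2n$ and leading coefficient $\pm1$, so
all its roots lie in the closed unit disc.

We claim that $\widehat S_1$ and $\widehat S_2$ are coprime. Suppose that $u$
is a common root, and put $I(z):=\sum_{k=0}^nc_k/(k+z)$. For the present
datum, $P=(x+\frac12)^2(x-n)(x+n+1)$ and $Q=x^2(x^2-u^2)$. From
$c_{k+1}Q(k+1)=c_kP(k)$ and $Q(0)=P(n)=0$ we get
\[
\sum_{k=0}^nc_k\Bigl(\frac{P(k)}{k+z}-\frac{Q(k)}{k+z-1}\Bigr)=0.
\]
Long division in $k$ shows that the bracket equals
\[
\frac{P(-z)}{k+z}-\frac{Q(1-z)}{k+z-1}+k^2+(\tfrac12+u^2-v^2)k
\]
plus a function of $z$ alone. Since $\sum c_k=0$, the function
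$P(-z)I(z)-Q(1-z)I(z-1)$ is constant. Letting $z\to1$ and using $I(1)=0$, we
see that the constant is $0$. Hence $I(1)=\dots=I(n)=0$. But $\sum c_k=0$
also means that the numerator of $I$ has degree less than $n$. So $I=0$,
which contradicts $c_n\neq0$ and proves the claim.

It follows that $\widehat S_1$ divides $\phi_2(\,\cdot\,,n+\frac12)$, which
therefore has at least $2n$ zeros in the closed unit disc, counted with
multiplicity. Suppose $\phi_2(\,\cdot\,,v_0)\neq0$ for some $v_0\in\Zp$. By
Weierstrass preparation, the number of zeros of $\phi_2(\,\cdot\,,v)$ is
finite and constant for $v$ near $v_0$. This is impossible, since $n+\frac12$
is near $v_0$ for arbitrarily large $n$. Thus $\phi_2=0$, and then
$\phi_1=0$.
\end{proof}

For $\theta_4(u,v)$, the resultant $\Delta$ is a constant times a product of
factors $\frac12\pm u$, $\frac12\pm v$ and $\frac12\pm u\pm v$. It is
divisible by $\delta$ and by $P(-1)$. Assume $\Delta\neq0$, and put
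$\varphi_1:=1$ and $\varphi_2:=1/(x+1)$. Both have residue $0$, whereas
$\res x=1$. Since
\[
\nabla(Q/x)=P(-1)\varphi_2+x^2+(\text{a polynomial of degree}\leq1),
\]
the polynomials $\mathsf R\varphi_1,\mathsf R\varphi_2$ form a basis of the
kernel of $\res$ on $\cV$. By Lemma~\ref{lem:residue}, the second step in
\eqref{eq:steps} therefore defines a matrix $M^*$ with
\[
\psi\varphi_a\in M_{a1}^*\varphi_1+M_{a2}^*\varphi_2+\nabla(x\cT).
\]
Write $\omega_6$ and $\omega_4$ for the constants $\omega$ of the two steps.

\begin{proposition}\label{prop:whipple}
The entries of $M$ and $M^*$ lie in $\mathcal R[1/\Delta]$, and
\begin{equation}\label{eq:intertwine}
\omega_4\,v\,M\,K(v^2)=\omega_6\,\tilde v\,K(\tilde v^2)\,M^*.
\end{equation}
\end{proposition}

\begin{proof}
Each gamma factor of $w_k$ has the form $\Gamp(d+pz')^{\pm1}$, where $d$ is a
fixed integer and $z'$ is linear in $x,u,v$. The coefficient of $x^i$ in such
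a factor is an element of $\mathcal R$ of norm $O(p^{-i/2})$. Apart from
division by $\Delta$, the reductions in Lemma~\ref{lem:reduction} and in
\eqref{eq:M} lose only a factor $O(p^{i/6})$, uniformly in $u$ and $v$. This
proves the first assertion. Likewise $\omega_4,\omega_6\in\mathcal R$.

At a point $(u,n+\frac12)$ as in Lemma~\ref{lem:independent}, the point
$(\tilde u,\tilde v)$ is of the same kind. Taking \eqref{eq:sum} beyond the
last nonzero term gives
\[
\omega_6\Sigma(\tilde u,\tilde v)=M\Sigma(u,v),\qquad
\omega_4S(\tilde u,\tilde v)=M^*S(u,v).
\]
By \eqref{eq:whipple}, the difference of the two sides of
\eqref{eq:intertwine} annihilates $S(u,v)$. Clear the denominator and apply
Lemma~\ref{lem:independent} to each row.
\end{proof}

\begin{proof}[Proof of \eqref{eq:power-sums}]
Specialize to the rational $u,v$ of Section~\ref{sec:main}, where
$\Delta\neq0$ and $K(v^2)$ is invertible. If $n_v=0$, we first cancel the
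variable $v$ from \eqref{eq:intertwine}, using $\tilde v=pv$. The result is
\begin{equation}\label{eq:conjugate}
M/\omega_6=\eps_v\,K(\tilde v^2)\,(M^*/\omega_4)\,K(v^2)^{-1}.
\end{equation}
By \eqref{eq:gamma}, a pair of upper entries $\frac12\pm w$ contributes
$(-1)^{N+n_w+1}$ to $\omega$, and a pair of lower entries $1\pm w$ contributes
$(-1)^{n_w}p/\eps_w$. This includes $w=0$, with $n_0=0$ and $\eps_0=p$. Hence
\begin{equation}\label{eq:tate}
p/\omega_4=(-1)^{n_u+n_v}\eps_u,\qquad -p^2/\omega_6=(-1)^N\eps_u\eps_v.
\end{equation}
If $\tilde u=\pm u$ and $\tilde v=\pm v$, the second step leads from
$\theta_4(u,v)$ to itself. By \eqref{eq:conjugate} and
Lemma~\ref{lem:residue}, the eigenvalues of $\mathsf R\psi/\omega_4$ on $\cV$
are $\lambda_1/\eps_v$, $\lambda_2/\eps_v$ and $p/\omega_4$. Now
Proposition~\ref{prop:trace} gives \eqref{eq:power-sums}. This completes the
proof of Theorem~\ref{thm:general}.
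\end{proof}

The other possibility is $\tilde u=\pm v$ and $\tilde v=\pm u$ with $u\ne v$.
Then $\eps_u\eps_v=\pm1$. Multiply \eqref{eq:conjugate} by the same identity
with $u$ and $v$ interchanged, and apply Proposition~\ref{prop:trace} to
powers of the chain $\theta_4(u,v)\to\theta_4(v,u)\to\theta_4(u,v)$. We obtain
\begin{equation}\label{eq:swap}
\lambda_1^r+\lambda_2^r=(\eps_u\eps_v)^{r/2}\,\cH_{p^r}(\theta_4)-1
\qquad(r\text{ even}).
\end{equation}

\section{Identification of the Eigenvalues}\label{sec:identify}

For a newform $g$ and $q=p^r$, let $t_q(g)$ be the sum of the $r$th powers of
the two roots of its Hecke polynomial at $p$. The data $\theta_6$ and
$\theta_4$ are $HD_1(\sigma,\rho)$ and $HD_2(\sigma,\rho)$ in \cite{LLT}. In
terms of $\cH_q$, the modularity results \cite[Theorems~4 and~5]{LLT} give the
following for $p\geq7$.
\begin{enumerate}
\item[(a)] For the first five pairs in the table,
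$\cH_q(\theta_4)=\eps_v^{-r}q^{-e}t_q(g)+\tau^r$, where $\tau$ is
respectively $p$, $(\frac3p)p$, $p$, $(\frac{-3}p)$, $(\frac{-3}p)$. Here
$\eps_v=p$ for the first pair and $\eps_v=(\frac{-3}p)$ for the others.
\item[(b)] For the last two pairs, $\cH_q(\theta_4)=q^{-e}t_q(g)+1$ whenever
$8\mid r$.
\item[(c)] For the three pairs of Theorem~\ref{thm:companion}, let $f$ be the
newform named there. Then
$\cH_q(\theta_6)=q^{-e}\bigl(t_q(f)+t_q(g)\bigr)+\tau^r$, where $\tau$ is
respectively $(\frac3p)p$, $(\frac{-5}p)$, $(\frac{-5}p)$.
\end{enumerate}

\subsection{The first five pairs}
Here \eqref{eq:power-sums} applies. If $p=6l\pm1$, then $n_{1/6}=l$,
$n_{1/3}=2l$ and $(\frac3p)=(-1)^l$. So $(-1)^{n_u+n_v}\eps_u$ is the number
$\tau$ of (a) in each case. Hence $\lambda_1^r+\lambda_2^r=q^{-e}t_q(g)$ for
all $r$, which is \eqref{eq:target}.

\subsection{The last two pairs}
Now $(u,v)$ is $(\frac3{10},\frac1{10})$ or $(\frac25,\frac15)$. The datum
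$\theta_4$ is not defined over $\Q$, and \cite{LLT} identifies its
representation over $\Q(\zeta_5)$. This leaves roots of unity to be
determined. We descend first to $\mathbb K:=\Q(\sqrt5)$ and then to $\Q$.

Suppose $q=p^r\equiv\epsilon(q)\pmod5$ with $\epsilon(q)=\pm1$. If
$p\equiv\pm1\pmod5$, then $\eps_u=\eps_v=\epsilon(p)$ and
$n_u+n_v=(p-\epsilon(p))(u+v)$ is even. Otherwise $\eps_u\eps_v=-1$. So
\eqref{eq:power-sums} and \eqref{eq:swap} both become
\begin{equation}\label{eq:five}
\lambda_1^r+\lambda_2^r=\epsilon(q)\cH_q(\theta_4)-1.
\end{equation}
Let $\pi_1,\pi_2$ be the Hecke roots of $g$. By (b) we may number them so that
\begin{equation}\label{eq:eighth}
(p^e\lambda_a)^8=\pi_a^8\qquad(a=1,2).
\end{equation}
On the other hand, \eqref{eq:M} shows that $M$ is the matrix of
$\mathsf R\psi$ on a stable plane in the five-dimensional space $\cV$ of
$\theta_6$. Proposition~\ref{prop:trace} and (c) give all five eigenvalues on
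that space. The eigenvalue $\tau$ is excluded by \eqref{eq:eighth}, since
$\pi_a$ has complex absolute value $p^{(\kappa-1)/2}$. Therefore
\begin{equation}\label{eq:among}
\parbox{0.85\linewidth}{$p^e\lambda_1$ and $p^e\lambda_2$ are two of the four
Hecke roots of $f$ and $g$, counted with multiplicity.}
\end{equation}

\begin{lemma}\label{lem:global}
There is a virtual $2$-adic representation of
$\operatorname{Gal}(\overline\Q/\mathbb K)$, unramified outside $10$, with
the following property. At each prime $\wp$ above a prime $p\geq7$, of norm
$q$, the trace of geometric Frobenius is an element of $\Z[\zeta_5]$ that some
embedding into $\overline\Q_p$ sends to
$\epsilon(q)q^2(1-q)\cH_q(\theta_4)$.
\end{lemma}

\begin{proof}
Let $\mathcal O:=\mathcal O_{\mathbb K}[1/10]$. In \eqref{eq:gauss} we may
take for both $\mathbb A$ and $\mathbb B$ the reduction modulo $\wp$ of
$\mathcal A:=\mathcal O\times\mathcal O\times\mathcal O[\zeta_5]$. The
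components of $\chi_\alpha$ and $\chi_\beta$ are then fixed powers of the
quadratic and tenth power residue symbols.

Let $\phi$ be the quadratic character of $\F_q$. The two quadratic components
contribute $\phi(-1)q$ to the denominator of \eqref{eq:gauss}. The component
of order $5$ contributes $q$, and the component of order $10$ contributes
$\epsilon(q)\phi(-1)q$. For $q\equiv1\pmod5$ this is the rule
$\gs(\chi)\gs(\bar\chi)=\chi(-1)q$. For $q\equiv-1\pmod5$, a nontrivial
character $\chi$ of $\F_{q^2}^\times/\F_q^\times$ has
$\gs(\chi)=q\chi(z)$ for any $z\neq0$ of trace zero. So the denominator is
$\epsilon(q)q^3$.

Expand the numerator and sum over $\chi$; this imposes $\Nm a=\Nm b$ on
$(a,b)\in\mathbb A^\times\times\mathbb B^\times$. The character
$\chi_\alpha(a)\bar\chi_\beta(b)$ is nontrivial on that group, and is
invariant under scaling by $\F_q^\times$. Summing over the scalings gives
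\[
\epsilon(q)q^2(1-q)\cH_q(\theta_4)
=\sum_{\Nm a=\Nm b,\ \operatorname{Tr}a=\operatorname{Tr}b}
\chi_\alpha(a)\bar\chi_\beta(b).
\]
The two equations define a subscheme $\mathcal X$ of the square of the unit
torus of $\mathcal A$ over $\mathcal O$. The summand is the trace function of
a rank-one Kummer sheaf $\mathcal L$ of order $10$, obtained from the tenth
power map of the torus. By the Grothendieck--Lefschetz formula, it remains to
see that the compactly supported direct images of $\mathcal L$ are lisse on
all of $\operatorname{Spec}\mathcal O$.

We may check this after the \'etale base change to $\mathcal O[\zeta_5]$.
There $\mathcal X$ is given in $\mathbb G_m^8$ by $\prod a_i=\prod b_i$ and
$\sum a_i=\sum b_i$. Put $t_i=b_i/a_i$ and stratify by the set $I$ of indices
with $t_i\neq1$. With $z_i=(1-t_i)a_i$ for $i\in I$, a stratum is
\[
\Bigl\{t\in(\mathbb G_m\setminus\{1\})^I:\prod t_i=1\Bigr\}\times
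\Bigl\{z\in\mathbb G_m^I:\sum z_i=0\Bigr\}\times\mathbb G_m^{4-|I|}.
\]
Use the partial products of the $t_i$ and the partial sums of the $z_i$ as
coordinates. Stratify each factor by the coincidences among its coordinates,
$0$ and $1$. The pieces are products of moduli spaces $M_{0,n}$, which have
smooth compactifications over $\Z$ with relative normal crossings boundary.
The sheaf $\mathcal L$ is tame there, so its direct images from each piece
are lisse \cite[\S4.7]{Katz}. The excision sequences give the same for
$\mathcal X$.
\end{proof}

The forms $f$ and $g$ have the same weight, rational coefficients and no CM
\cite{LMFDB}. They are not twists of each other, since $(a_7(f),a_7(g))$ is
$(-4,26)$ or $(-4,-2)$. For large $\ell$ their joint $\ell$-adic image is
therefore open in the group of pairs in $\mathrm{GL}_2(\Q_\ell)^2$ with equal
determinants \cite{Ribet,Loe}. So the primes with $t_{p^8}(f)=t_{p^8}(g)$
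have density zero. At every other admissible prime, \eqref{eq:eighth} and
\eqref{eq:among} force \eqref{eq:target}. By \eqref{eq:five}, the identity
\[
q^2(1-q)\bigl(\epsilon(q)\cH_q(\theta_4)-1-q^{-e}t_q(g)\bigr)=0
\]
then holds at a set of primes of $\mathbb K$ of density one. By
Lemma~\ref{lem:global} its left side is the value of a continuous virtual
character. Chebotarev's theorem shows that it holds at every prime of
$\mathbb K$ above a prime $p\geq7$.

If $p\equiv\pm1\pmod5$, we get $p^e(\lambda_1+\lambda_2)=a_p(g)$. The virtual
character also vanishes on the square of Frobenius. The proof of
Lemma~\ref{lem:global} applies verbatim to the quadratic extension of the
residue field, so $p^{2e}(\lambda_1^2+\lambda_2^2)=t_{p^2}(g)$ as well. This
proves \eqref{eq:target}. If $p\equiv\pm2\pmod5$, the same argument, applied
with $q=p^2$ and $q=p^4$, gives $p^e\lambda_a=\pm\pi_a$ for a suitable
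numbering. To fix the signs we use the following.

\begin{lemma}\label{lem:nonzero}
If $p\geq7$ and $p\equiv\pm2\pmod5$, then $a_p(f)+a_p(g)\neq0$.
\end{lemma}

\begin{proof}
In weight two, $f$ and $g$ belong to the curves $y^2=(x+1)(x+2)(x-3)$ and
$y^2=x(x^2-5x+5)$ \cite{LMFDB}. The number of $\F_p$-points of the first is
divisible by $4$. As $5$ is not a square modulo $p$, the second has only the
point $(0,0)$ of order $2$, and this point is not a double. Its number of
points is thus $2$ modulo $4$. Hence $a_p(f)+a_p(g)\equiv2\pmod4$.

In weight four, reduce \eqref{eq:gauss} for $\theta_6$ and $q=p$ modulo a
prime above $5$. Here $\mathbb A=\mathbb B=\F_p^2\times\F_{p^4}$. All Gauss
sums are units, and characters of order $5$ become trivial. By the
Hasse--Davenport relation, the summand becomes
\[
p^{-2}\,|\gs(\chi)\gs(\chi\phi)|^4J(\chi)^2,\qquad
J(\chi):=\frac{\gs(\chi)\gs(\bar\chi\phi)}{\gs(\phi)}
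=\sum_{t\neq0,-1}\chi(t)\phi(1+t).
\]
This is $J(\chi)^2=1$ for $\chi\in\{1,\phi\}$, and $p^2J(\chi)^2$ otherwise.
Orthogonality gives $\sum_\chi J(\chi)^2=(1-p)\phi(-1)$. Hence
\[
\cH_p(\theta_6)\equiv\phi(-1)p^2+2(1+p)\equiv\Bigl(\frac{-5}p\Bigr)+2(1+p)\pmod5.
\]
By (c), $a_p(f)+a_p(g)\equiv2p(1+p)\not\equiv0\pmod5$.
\end{proof}

If $a_p(f)^2\neq a_p(g)^2$, then no $\pm\pi_a$ is a Hecke root of $f$, and
\eqref{eq:among} gives \eqref{eq:target}. Otherwise
Lemma~\ref{lem:nonzero} gives $a_p(f)=a_p(g)\neq0$. Then neither $-\pi_1$ nor
$-\pi_2$ is among the four roots, and \eqref{eq:target} follows again.

\section{Completion of the Proofs}

\subsection{The main theorem}
We have proved Theorem~\ref{thm:general}, and \eqref{eq:target} for all seven
pairs. Multiplying \eqref{eq:general} by $p^{er}$ gives
Theorem~\ref{thm:main}. For Corollary~\ref{cor:dwork}, rewrite that theorem as
\[
X_r-\lambda X_{r-1}\equiv\frac{p^{\kappa-1}}{\lambda}
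(X_{r-1}-\lambda X_{r-2})\pmod{p^{\mu(r)}}.
\]
Since $\mu(r)\geq(\kappa-1)r$ and $X_0-\lambda X_{-1}=1$, the corollary
follows by induction.

\subsection{Sharpness}
We prove Proposition~\ref{prop:sharp}. In both cases $u=0$, $n_v=2$, and
$\Pi(1)A_1$ is a unit. Write $B^{(a)}$ for the series $B$ formed with
$\varphi=y^{2a-1}$. By \eqref{eq:G-fine},
\[
\mathcal E\equiv\tfrac12\bigl(M_{12}B_3^{(2)}-M_{22}B_3^{(1)}\bigr)\Pi
\pmod{p^{10}}.
\]
In view of \eqref{eq:exact}, for $r\geq2$ it suffices to show that the bracket
has valuation exactly $9$.

To find $B_3$, evaluate the first congruence of \eqref{eq:G-fine} at $x=v-1$.
By \eqref{eq:L}, only $k=p-2$ and $k=p-1$ contribute to $B$ at this point.
From \eqref{eq:w} one finds $U_{10}(0)\equiv-U_9(0)\pmod{11}$ in the first
case, and $U_6(0)\equiv2U_5(0)\pmod7$ in the second. Up to a unit independent
of $a$, this gives
\[
p^{-5}B_3^{(a)}\equiv
\begin{cases}
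(-\frac34)^{2a-1}-(-\frac74)^{2a-1}\pmod{11},&\rho=\frac13,\\[1mm]
[a=1]+4(-\frac34)^{2a-1}\pmod7,&\rho=\frac16.
\end{cases}
\]
Thus $\ord_pB_3^{(1)}=5$, and $16B_3^{(2)}/B_3^{(1)}$ is $2$ modulo $11$,
respectively $3$ modulo $7$.

For $\varphi=y$ we have $F\equiv M_{11}y+M_{12}y^3\pmod{p^5}$. Since
$\tr M=\omega a_p(g)$, Lemma~\ref{lem:psi} gives
\[
D_n:=\frac1{p^3}\Bigl(\frac{H(pn+N+1)-H(pn)}{(4n+1)A_n}-a_p(g)\Bigr)
\equiv\frac{M_{12}(n+\frac14)^2-M_{22}}{\omega p^3}\pmod p.
\]
Here $a_{11}(f_{12.4.a.a})=36$ and $a_7(f_{24.4.a.a})=-24$. Direct evaluation
of these sums, of six and four terms, gives $(D_0,D_1)\equiv(4,5)\pmod{11}$
and $(D_0,D_1)\equiv(1,6)\pmod7$. Hence $\ord_pM_{12}=4$, and
\[
\frac{16M_{22}}{M_{12}}\equiv\frac{25D_0-D_1}{D_0-D_1}
\]
is $4$ modulo $11$, respectively $6$ modulo $7$. These values differ from $2$
and $3$, so the bracket has valuation $9$. For $r=1$, note that
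$B\equiv0\pmod{p^5}$ gives $H(p)\equiv H(N+1)\pmod{p^4}$, and that $D_0$ is a
unit.

\subsection{The companion series}
We prove Theorem~\ref{thm:companion} by applying
Section~\ref{sec:reflection} to even $\varphi$ of degree at most $4$. For the
three pairs, $\delta$ and $\delta_0$ are units, and $\nu_k\geq h$ for $k>N$.
When $\delta<0$ this bound was shown in Lemma~\ref{lem:estimates}. For
$(\frac1{10},\frac3{10})$ it follows from \eqref{eq:nu}, because
$2n_v\leq(2p+4)/5<N+1$. Hence $B\equiv0\pmod{p^h}$.

Apply \eqref{eq:poles} with the plus sign and
\[
t(Y)=t_0+\frac{B-2(Y^2+\delta_0)t_0}{2\delta Y},\qquad
t_0=\frac{B_0}{2\delta_0}.
\]
Then $Z\equiv0\pmod{p^h}$, and $\psi\varphi-\nabla Z$ is an even series. Its
coefficient of $y^4$ is divisible by $p^h$, and its coefficient of $y^i$ is
divisible by $p^{i-1}$ for $i\geq6$. Reduction by \eqref{eq:degree} gives
\[
\psi\varphi=c_0+c_2y^2+c_4y^4+\nabla G,\qquad
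G\in Q_0\cT,\quad c_4\equiv0,\quad G\equiv0\pmod{p^h}.
\]

We have $\res1=0$, $\res y^2=1$ and $\res y^4\in\Zp$. By
Lemma~\ref{lem:residue}, $\mathsf R\psi$ preserves the plane with basis $1$
and $y^4-(\res y^4)y^2$. For $\varphi$ in this basis, $c_2=-c_4\res y^4$ is
also divisible by $p^h$. The trace on the plane is therefore congruent modulo
$p^h$ to the value of $c_0$ for $\varphi=1$. By \eqref{eq:sum} with $n=1$,
that value is congruent to $\omega H^\circ(p)$.

By Proposition~\ref{prop:trace}, Lemma~\ref{lem:residue} and
\eqref{eq:tate}, the same trace divided by $\omega$ equals
\[
\cH_p(\theta_6)-(\lambda_1+\lambda_2)-(-1)^N\eps_u\eps_v.
\]
The product $(-1)^N\eps_u\eps_v$ is the number $\tau$ of (c). So (c) and
\eqref{eq:target} reduce this expression to $p^{-e}a_p(f)$. We conclude that
$p^eH^\circ(p)\equiv a_p(f)\pmod{p^{e+h-j}}$, which is
Theorem~\ref{thm:companion}.

\section{Concluding Remarks}

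The moduli in Theorem~\ref{thm:main} depend on the pair in only two ways. The
sign of $\sigma+\rho-\frac12$ decides whether the first congruence holds
modulo $p^3$ or modulo $p$. The number $m$ of lower entries equal to $1$
decides how fast the modulus grows with $r$. Modularity enters only in
Section~\ref{sec:identify}, to name the two eigenvalues. Identity
\eqref{eq:exact} also covers truncation lengths that are not powers of $p$.

We have proved optimality only for the two series of \cite{Bao}, and we have
not considered $p<7$. Theorem~\ref{thm:companion} has no literal analogue for
$(\frac16,\frac16)$: there $H^\circ(7)\equiv2\pmod7$, while the second form
$f_{24.2.a.a}$ of \cite{LLT} has $a_7=0$. Finally, the proof of
Proposition~\ref{prop:whipple} needs only a terminating identity and the count
of zeros in Lemma~\ref{lem:independent}. It would be interesting to know which
other terminating transformations lift to Frobenius matrices in this way.

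\end{document}
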